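\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{{\mathbb{T}^d}}
\newcommand{\TN}{\mathbb{T}^d_N}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
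\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Porous Medium Equation: A Short Proof of the LDP]{The Porous Medium Equation: Large Deviations from a Shift Estimate and a Stability Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10 (primary), 60K35, 35K65, 82C22}
\keywords{Zero-range process, porous medium equation, large deviations, skeleton equation.}

\begin{abstract}
A short and self-contained proof is given of the large deviation principle of Gess and Heydecker for a zero-range process with jump rate $k^\alpha$ and vanishing particle size. Compactness is derived from one Dirichlet form inequality for macroscopic shifts, which holds however slowly the particles shrink. The lower bound is proven by steering the process directly along an arbitrary path of finite cost, with the help of an elementary $L^1$ stability estimate for the skeleton equation. No multiscale analysis, kinetic formulation or density of smooth solutions is used. The hydrodynamic limit and the gradient flow identity follow from the same lemmata.
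\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

For lattice gases with bounded and nondegenerate diffusivity, dynamical large deviations are usually proven by the method of \cite{KOV,BKL,KL}. For $\alpha>1$, the \emph{porous medium equation} (PME)
\begin{equation}\label{eq: PME}
\partial_t u=\tfrac12\Delta (u^\alpha),\qquad (t,x)\in[0,T]\times\TT,
\end{equation}
has neither property. Gess and Heydecker nevertheless proved a full large deviation principle around \eqref{eq: PME} for a zero-range process (ZRP) with shrinking particles, first under a scaling relation \cite[Theorem 2]{GH1} and later without one \cite{GH2}.

Both proofs have two long parts. The first is a superexponential estimate for the nonlinearity, obtained from pathwise Sobolev regularity in \cite{GH1} and from a multiscale analysis in \cite{GH2}. The second, imported from Fehrman and Gess \cite{FG}, approximates every path of finite cost by smooth ones and rests on a theory of renormalised kinetic solutions. In this paper each part is replaced by a short computation, which gives a complete proof of \cite[Theorem 2]{GH1} from textbook facts. The statements of Theorems \ref{thm: hydro}, \ref{thm: LDP} and \ref{thm: GF} below are due to Gess and Heydecker, and are numbered as in \cite{GH1}.

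We begin with the model. Fix $d\ge1$, $\alpha\ge1$, $T<\infty$ and particle sizes $\chi=\chi_N\in(0,1]$, of which we assume only that
\begin{equation}\label{eq: scaling}
\chi_N\to0.
\end{equation}
This contains the setting of \cite{GH1}, where $\alpha>1$ and $N^2\chi_N^{\min(1,\alpha/2)}$ is bounded. A configuration $\eta$ assigns a value in $\chi\mathbb N_0$ to each site of $\TN=(N^{-1}\mathbb Z/\mathbb Z)^d$, and is regarded as a function on $\TT$ which is constant on the cube of side $1/N$ centred at each site. The rescaled ZRP $\eta^N_\bullet=(\eta^N_t)_{t\le T}$ has generator
\begin{equation}\label{eq: generator}
\cL_NF(\eta)=\frac{N^2}{2\chi}\sum_{x\in\TN}\sum_{l}\eta(x)^\alpha\big(F(\eta-\chi\one_x+\chi\one_{x+l})-F(\eta)\big),
\end{equation}
where $l$ always runs over the $2d$ vectors $\pm e_i/N$. The speed of the large deviations is $a_N:=N^d/\chi_N$. The Skorokhod space $\DD$, the entropies $\cH,\cH_\rho$, the local equilibria $\Pi^N_\rho$ and the notion of solution are those of \cite{GH1}, and are recalled in Section \ref{sec: prelim}.

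\head{Hydrodynamic Limit.} The law of large numbers is as follows.

\begin{theorem}[Hydrodynamic Limit]\label{thm: hydro}
Let $u_0\ge0$ satisfy $\cH(u_0)<\infty$. Suppose that $\langle\varphi,\eta^N_0\rangle\to\langle\varphi,u_0\rangle$ in probability for each $\varphi\in C(\TT)$, and that $\lim_{b\to\infty}\limsup_N\PP(\cH(\eta^N_0)>b)=0$. Then $\eta^N_\bullet$ converges in probability, in $\DD$ and in $L^\alpha([0,T]\times\TT)$, to the unique solution of \eqref{eq: PME} starting at $u_0$.
\end{theorem}

\head{Large Deviations.} Write $L^2_{t,x}$ for the square integrable functions or vector fields on $[0,T]\times\TT$, and $\|\cdot\|$ for their norm. The \emph{skeleton equation} with control $g\in L^2_{t,x}$ is
\begin{equation}\label{eq: Sk}
\partial_tu=\tfrac12\Delta(u^\alpha)-\nabla\cdot(u^{\alpha/2}g).
\end{equation}
With the convention $\inf\emptyset=\infty$, the rate function is
\[
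\cI_\rho(u):=\alpha\cH_\rho(u_0)+\cJ(u),\qquad \cJ(u):=\tfrac12\inf\big\{\|g\|^2:\ u\text{ solves \eqref{eq: Sk} with control }g\big\}.
\]
The main theorem is the following.

\begin{theorem}[Large Deviation Principle]\label{thm: LDP}
Let $\rho\in C(\TT,(0,\infty))$ and let $\eta^N_0$ have law $\Pi^N_\rho$. Then $\eta^N_\bullet$ is exponentially tight in $\DD$ at speed $a_N$, and for all closed $\mathcal F\subset\DD$ and open $\cU\subset\DD$,
\begin{align}
\limsup_N a_N^{-1}\log\PP(\eta^N_\bullet\in\mathcal F)&\le-\inf_{\mathcal F}\cI_\rho,\label{eq: UB}\\
\liminf_N a_N^{-1}\log\PP(\eta^N_\bullet\in\cU)&\ge-\inf_{\cU}\cI_\rho.\label{eq: LB}
\end{align}
The sublevel sets of $\cI_\rho$ are compact, and in particular $\cI_\rho$ is lower semicontinuous.
\end{theorem}

\head{Shifts in place of gradients.} Put $w=\eta^{\alpha/2}$ and $\tau_hw=w(\cdot+h)$. The first ingredient is that, outside an event of probability $e^{-za_N}$,
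\begin{equation}\label{eq: intro shift}
\|\tau_hw-w\|^2\le C_z|h|^2+C\sqrt{\chi}\,(T+\|w\|^2)\qquad\text{for all lattice vectors }h.
\end{equation}
For $|h|=1/N$ this bounds the discrete gradient, with an error of order $N^2\sqrt\chi$. Summing that bound along a path would carry the factor $N^2$ to macroscopic $h$. We instead sum along the path inside the Dirichlet form, and only then compare the two end sites. The error is then paid once, and it vanishes under \eqref{eq: scaling}. Strong compactness in $L^\alpha$, including uniform integrability, follows from \eqref{eq: intro shift} by mollification.

\head{Stability in place of smooth approximation.} The second ingredient is the following estimate.

\begin{theorem}[Stability of the Skeleton Equation]\label{thm: stab}
Let $u,\bar u$ solve \eqref{eq: Sk} with controls $g,\bar g\in L^2_{t,x}$. There is $C=C(\alpha)$ such that, for all $\delta\in(0,\frac12]$,
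\begin{multline*}
\sup_{t\le T}\|u_t-\bar u_t\|_{L^1}\le\|u_0-\bar u_0\|_{L^1}\\
+C\delta\big(\|u_0\|_{L^1}+\|\nabla u^{\alpha/2}\|^2+\|g\|^2\big)+C\delta^{-1}\|g-\bar g\|^2.
\end{multline*}
In particular, a solution is determined by its initial datum and its control.
\end{theorem}

The proof differentiates $\int u\,S(\bar u/u)$ for a smoothing $S$ of $|r-1|$. Only regions where $u$ and $\bar u$ are comparable contribute, and there the equation is homogeneous, so small and large values need no cutoff. Given uniqueness, the particle system can be steered along any path of finite cost by a single change of measure.

\head{The gradient flow identity.} Set $\cD_\alpha(u)=\frac2\alpha\int_\TT|\nabla u^{\alpha/2}|^2$, and let $\cA(u)$ be the infimum of $\frac12\|\theta\|^2$ over all $\theta\in L^2_{t,x}$ for which
\begin{equation}\label{eq: CE}
\partial_tu+\tfrac12\nabla\cdot(u^{\alpha/2}\theta)=0.
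\end{equation}

\begin{theorem}[Gradient Flow]\label{thm: GF}
Let $u\in\DD$ with $\cH(u_0)<\infty$, and let $\rho>0$ be constant. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{eq: EDI}
\cJ(u)=\frac12\Big(\alpha\cH_\rho(u_T)-\alpha\cH_\rho(u_0)+\frac\alpha2\int_0^T\cD_\alpha(u_t)\,dt+\frac12\cA(u)\Big).
\end{equation}
If $\cJ(u)<\infty$, an optimal control $g$ exists, and for almost every $t$ both $g_t$ and $\nabla u_t^{\alpha/2}$ lie in the $L^2(\TT)$-closure of $\{u_t^{\alpha/2}\nabla\varphi:\varphi\in C^2(\TT)\}$. Both sides of \eqref{eq: EDI} vanish exactly when $u$ solves \eqref{eq: PME}, and in that case $\cH_\rho(u_t)+\int_0^t\cD_\alpha(u_s)\,ds=\cH_\rho(u_0)$ for all $t$.
\end{theorem}

\subsection{Plan of the Paper}
Section \ref{sec: lit} compares the argument with earlier ones, Section \ref{sec: prelim} fixes definitions, and Section \ref{sec: static} treats the initial law. The two ingredients are proven in Sections \ref{sec: skeleton} and \ref{sec: compact}, which are independent of each other. They are combined in Section \ref{sec: hydro} into a controlled hydrodynamic limit, which contains Theorem \ref{thm: hydro}. Theorem \ref{thm: LDP} is completed in Sections \ref{sec: UB} and \ref{sec: LB}, and Theorem \ref{thm: GF} is proven in Section \ref{sec: GF}.

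\section{Discussion \& Literature Review}\label{sec: lit}

\head{1. The superexponential estimate.} In \cite{GH1}, the discrete gradient of $\eta^{\alpha/2}$ is bounded along each trajectory by means of an exponential supermartingale for the entropy. This is where the scaling relation enters. The closest precursor of Lemma \ref{lem: shift} is in \cite{GH2}. There the Dirichlet form is used to bound gradients of coarse-grained versions of $\eta^{\alpha/2}$, with an error which grows with the ratio of two scales, and integrability is propagated in an Orlicz norm through a sequence of scales.

Moving a particle along a path inside the Dirichlet form is the device of the two-block estimate \cite{GPV}, \cite[Chapter 5]{KL}, whose relation to entropy dissipation is discussed in \cite{FGH}. The observation made here is that, as $\chi\to0$, it may be applied to two single sites at macroscopic distance, and that this already gives uniform integrability. Neither blocks nor Sobolev inequalities are then needed.

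\head{2. Matching bounds and the skeleton equation.} The method of \cite{KOV,BKL} gives the lower bound at smooth, positive paths. Fehrman and Gess \cite{FG} showed that such paths approximate all paths of finite cost. To do so they proved existence, the equivalence of weak and renormalised kinetic solutions, and the $L^1$ contraction for a common control; see \cite{FGH} for more general nonlinearities and infinite volume. The uniqueness in Theorem \ref{thm: stab} is thus their result, and our contribution is its proof and the quantitative dependence on the control. We use the homogeneity of $u^\alpha$, and do not recover the generality of \cite{FG,FGH}.

Several familiar ideas enter. Lemma \ref{lem: comm} is a commutator lemma of DiPerna--Lions type \cite{DL}, and nonlinear commutators are also central to \cite{FG}. Convex functions of the ratio of two solutions are the general relative entropies of \cite{MMP}. Balancing $S''\sim\delta^{-1}$ against a squared difference of coefficients is the mechanism of \cite{YW}, and is common in proofs of $L^1$ contraction \cite{Otto}. Deducing a lower bound from the convergence of controlled processes is the principle of the weak convergence approach \cite{BDM}, applied to stochastic PDE in \cite{FG}. The exponential martingales and the Riesz representation in the upper bound are those of \cite{KOV}.

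\head{3. The gradient flow.} Theorem \ref{thm: GF} is derived in \cite{GH1} from the large deviation principle, time reversal and the approximation theorem of \cite{FG}. Heinze, Mielke and Stephan \cite{HMS} adapt these results into a chain rule for the entropy. Here the chain rule is read off from Lemma \ref{lem: comm}, with no probability.

\section{Preliminaries}\label{sec: prelim}

\subsection{Definitions}

\head{1. Path space.} Let $(\varphi_j)_{j\ge1}$ enumerate the real trigonometric polynomials with rational coefficients. On $L^1_{\ge0}(\TT)$, the metric
\[
\sd(u,v)=\sum_j2^{-j}\big(1\wedge|\langle\varphi_j,u-v\rangle|\big)
\]
induces convergence against continuous test functions. We write $\DD$ for the metrisable Skorokhod space of paths $[0,T]\to(L^1_{\ge0}(\TT),\sd)$. We say that paths converge \emph{strongly} if they converge for
\[
\dist(u,v):=\sup_{t\le T}\sd(u_t,v_t)+\|u-v\|_{L^\alpha_{t,x}}.
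\]
This implies convergence in $\DD$, convergence of $u^{\alpha/2}$ in $L^2_{t,x}$, and convergence of $u^\alpha$ in $L^1_{t,x}$.

\head{2. Entropy.} With $\Psi(s)=s\log s-s+1$, set\footnote{The weight $\rho$ is missing from the displayed definition in the arXiv version of \cite{GH1}. The normalisation here is the one used in the proofs of that paper.} $\cH_\rho(u)=\int_\TT\rho\,\Psi(u/\rho)$ and $\cH=\cH_1$. Then
\begin{equation}\label{eq: entropy facts}
\cH_\rho(u)=\cH(u)-\langle\log\rho,u\rangle+\langle1,\rho\rangle-1,\qquad\langle1,u\rangle\le\cH(u)+2.
\end{equation}
By the Dunford--Pettis theorem, the sets $\{\cH\le M\}$ are weakly compact in $L^1$. They are therefore $\sd$-compact, and $\cH_\rho$ is $\sd$-lower semicontinuous. We write $X_N$ for the set of configurations, $X_N^b=\{\eta\in X_N:\cH(\eta)\le b\}$, and $\PP_\xi$ for the law of the ZRP started at $\xi$.

\head{3. Solutions.} Let $\cR$ be the set of $\sd$-continuous paths $u$ such that\footnote{It is equivalent to require only $\nabla w\in L^2_{t,x}$, by the Poincar\'e inequality and the fact that $u_t\le2\langle1,u_t\rangle$ on at least half of the torus.} $w:=u^{\alpha/2}\in L^2([0,T],H^1(\TT))$.

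\begin{definition}\label{def: sol}
For $G\in L^2_{t,x}$, a path $u$ solves $\partial_tu=\nabla\cdot(wG)$ if $u\in\cR$ and
\[
\langle\varphi,u_t-u_0\rangle=-\int_0^t\!\!\int_\TT wG\cdot\nabla\varphi\qquad\text{for all }t\le T,\ \varphi\in C^\infty(\TT).
\]
Equations \eqref{eq: Sk}, \eqref{eq: PME} and \eqref{eq: CE} are the cases $G=\nabla w-g$, $G=\nabla w$ and $G=-\theta/2$.
\end{definition}

Solutions conserve mass, and $\cJ=\cA=\infty$ outside $\cR$. By approximating $\one_{[0,t]}$, a path $u\in\cR$ solves \eqref{eq: Sk} if and only if, for all smooth $\varphi$ on $[0,T]\times\TT$,
\begin{equation}\label{eq: weak form}
\begin{split}
L_u(\varphi):={}&\langle\varphi_T,u_T\rangle-\langle\varphi_0,u_0\rangle-\int_0^T\Big(\langle\partial_t\varphi_t,u_t\rangle+\tfrac12\langle\Delta\varphi_t,u_t^\alpha\rangle\Big)dt\\
={}&\int_0^T\!\!\int_\TT g\cdot w\nabla\varphi .
\end{split}
\end{equation}

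\head{4. A mollifier.} Let $Y$ be a random vector in $\RR^d$ with density proportional to $\exp(-\sqrt{1+|y|^2})$, with expectation denoted by $\bE$, and put $\Lambda=Y/\sqrt{1+|Y|^2}$. For $F\in L^1(\TT)$, let $[F]_\e(x)=\bE\,F(x+\e Y)$. This is convolution with a smooth, strictly positive kernel on $\TT$. By symmetry and integration by parts,
\begin{equation}\label{eq: kernel}
\nabla[F]_\e=\e^{-1}\bE\big[\Lambda F(\cdot+\e Y)\big],\qquad\bE Y=\bE\Lambda=0,\qquad\bE[\Lambda\otimes Y]=\mathrm{Id}.
\end{equation}
The kernel is chosen so that $|\Lambda|\le1$, which gives $|\nabla[F]_\e|\le[F]_\e/\e$ whenever $F\ge0$.

\subsection{Local Equilibria}
Under $\Pi^N_\rho$ the values $\eta(x)$ are independent, and the probability that $\eta(x)=k\chi$ is proportional to $\big((\rho(x)/\chi)^k/k!\big)^\alpha$. We abbreviate $\Pi=\Pi^N_1$. Since $\Pi(\xi+\chi\one_x)(\xi(x)+\chi)^\alpha=\Pi(\xi)$, every finitely supported $F$ satisfies
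\begin{equation}\label{eq: Palm}
\sum_\xi\Pi(\xi)F(\xi+\chi\one_x)=\sum_\eta\Pi(\eta)\,\eta(x)^\alpha F(\eta).
\end{equation}
Write $f_x(\xi)=f(\xi+\chi\one_x)$, and $\|\cdot\|_\Pi$ for the norm of $L^2(\Pi)$. Applying \eqref{eq: Palm} to \eqref{eq: generator} shows that $\cL_N$ is symmetric in $L^2(\Pi)$, with Dirichlet form
\begin{equation}\label{eq: Dirichlet}
\cE(f):=-\langle f,\cL_Nf\rangle_\Pi=\frac{N^2}{2\chi}\sum_{x\in\TN}\sum_{i=1}^d\|f_{x+e_i/N}-f_x\|_\Pi^2 .
\end{equation}

\subsection{Standard Tools}
For a fixed number of particles, the ZRP is a Markov chain on a finite set. We use the following four facts; see \cite[Appendix 1]{KL}.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T: FK} \emph{Feynman--Kac.} If $\sum_\eta\Pi(\eta)f(\eta)^2V(\eta)\le\cE(f)$ for all finitely supported $f$, then $\EE_\Pi\exp\int_0^TV(\eta_t)dt\le1$. Indeed, $\cL_N+V$ is a nonpositive symmetric matrix for each number of particles.

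\item\label{T: mg} \emph{Exponential martingales.} For smooth $\varphi$ on $[0,T]\times\TT$, with averages $\bar\varphi$ over the cubes, put $\Gamma_N\varphi=\frac{N^2}2\sum_l(e^{\bar\varphi(\cdot+l)-\bar\varphi}-1)$ and
\[
\Xi^N_t(\varphi)=\langle\varphi_t,\eta_t\rangle-\langle\varphi_0,\eta_0\rangle-\int_0^t\Big(\langle\partial_s\varphi_s,\eta_s\rangle+\langle\Gamma_N\varphi_s,\eta_s^\alpha\rangle\Big)ds .
\]
Then $\exp(a_N\Xi^N_t(\varphi))$ is a mean-one martingale under each $\PP_\xi$. By Taylor expansion, $\Gamma_N\varphi\to\frac12(\Delta\varphi+|\nabla\varphi|^2)$ uniformly.

\item\label{T: Girsanov} \emph{Girsanov.} Let $\QQ$ be the law of the chain started at $\xi$ in which each rate $c_{x,l}(\eta)$ is multiplied by a factor $1+\gamma_{x,l}(t,\eta)>0$, continuous in $t$. Then its relative entropy is
\[
H(\QQ|\PP_\xi)=\EE_\QQ\int_0^T\sum_{x,l}c_{x,l}(\eta_t)\,\Psi\big(1+\gamma_{x,l}(t,\eta_t)\big)\,dt .
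\]

\item\label{T: entropy} \emph{Entropy inequality.} For any event $A$ and probability measures $\PP,\QQ$, one has $\QQ(A)\log(1/\PP(A))\le H(\QQ|\PP)+\log2$.
\end{enumerate}

\section{Static Estimates in Local Equilibrium}\label{sec: static}

Because $\chi\to0$, there are only subexponentially many relevant configurations. The initial law can therefore be handled by counting, as in the method of types \cite[Section 2.1]{DZ}.

\begin{lemma}\label{lem: static}
Let $\rho\in C(\TT,(0,\infty))$.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item For each $b$, we have $\#X_N^b\le e^{o(a_N)}$ and, uniformly in $\eta\in X^b_N$,
\[
\Pi^N_\rho(\eta)=\exp\big(-a_N(\alpha\cH_\rho(\eta)+o(1))\big).
\]
\item For each $z$ there is $b$ such that $\Pi^N_\rho(\cH>b)\le e^{-za_N}$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove i) on the larger set $\{\langle1,\eta\rangle\le m\}$, for any fixed $m$, using throughout that $N^d\log(2/\chi)=o(a_N)$. Such configurations have at most $ma_N$ particles, so their number is
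\[
\binom{\lfloor ma_N\rfloor+N^d}{N^d}\le\big(e(1+m/\chi)\big)^{N^d}=e^{o(a_N)}.
\]
Let $q_s$ be the Poisson law with mean $s=\rho(x)/\chi$. The probability that $\eta(x)=k\chi$ is $q_s(k)^\alpha/Z_s$, where $Z_s=\sum_jq_s(j)^\alpha\le1$. By Markov's inequality, some $j\le2s$ has $q_s(j)\ge1/(4s+2)$, so that $Z_s\ge(4s+2)^{-\alpha}$. Stirling's bounds give
\[
0\le-\log q_s(k)-s\Psi(k/s)\le1+\log(1+k).
\]
Now sum over $x$, with $k=\eta(x)/\chi$. By Jensen's inequality the right-hand sides contribute at most $N^d(1+\log(1+m/\chi))$. The terms $s\Psi(k/s)$ add up to $a_N(\cH_\rho(\eta)+o(1))$, by the uniform continuity of $\rho$ and $\log\rho$. This proves i).

Since $q_s^\alpha\le q_s$, the measure $\Pi^N_\rho$ is at most $e^{o(a_N)}$ times the product of the Poisson laws. Chernoff's bound then gives
\[
\Pi^N_\rho(\langle1,\eta\rangle>m)\le\exp\big(a_N((e-1)\sup\rho-m+o(1))\big),
\]
and we fix $m$ so that this is at most $e^{-(z+1)a_N}$. On $\{\langle1,\eta\rangle\le m\}$ we have $\cH_\rho\ge\cH-C_m$ by \eqref{eq: entropy facts}. By the first part, the configurations in this set with $\cH>b$ have total probability at most $\exp(-a_N(\alpha(b-C_m)-o(1)))$, which proves ii).
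\end{proof}

\section{Stability of the Skeleton Equation}\label{sec: skeleton}

In the next two lemmata, $u\in\cR$ has constant positive mass, and
\[
w=u^{\alpha/2},\qquad v=[u]_\e,\qquad W=v^{\alpha/2}.
\]
For fixed $\e$, the functions $v$ and $W$ are smooth in $x$, bounded, and bounded away from zero. The first lemma says that mollification commutes with taking the power, to first order in $\e$.

\begin{lemma}\label{lem: power}
As $\e\to0$, we have $(W-w)/\e\to0$ and $\nabla W\to\nabla w$ in $L^2_{t,x}$.
\end{lemma}

\begin{proof}
Put $p=2/\alpha\in(0,2]$, so that $u=w^p$, and define
\[
D_\e=\frac{w(x+\e Y)-w(x)}{\e},\qquad\sigma_\e=(\bE D_\e^2)^{1/2}.
\]
Since $w\in L^2_tH^1_x$,
\begin{equation}\label{eq: difference quotient}
D_\e\to Y\cdot\nabla w\quad\text{in }L^2\text{ of the variables }(t,x,Y).
\end{equation}
Hence $([w]_\e-w)/\e=\bE D_\e\to0$ in $L^2_{t,x}$. Also $\nabla[w]_\e\to\nabla w$, and $\sigma_\e\to\sigma_0$ in $L^2_{t,x}$, where $\sigma_0$ is a constant multiple of $|\nabla w|$. We claim that, almost everywhere,
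\begin{equation}\label{eq: pointwise}
\e^{-1}|W-[w]_\e|+|\nabla W-\nabla[w]_\e|\le C\sigma_\e\min(1,\kappa),\qquad\kappa:=\frac{\e\sigma_\e}{w},
\end{equation}
with $\kappa=\infty$ where $w=0$. This proves the lemma. Indeed, the right-hand side is at most $C|\sigma_\e-\sigma_0|+C\sigma_0\min(1,\kappa)$. The last term tends to zero in $L^2_{t,x}$ by dominated convergence, because $\kappa\to0$ in measure on $\{w>0\}$, while $\nabla w=0$ almost everywhere on $\{w=0\}$.

To prove \eqref{eq: pointwise}, fix a small constant $c=c(\alpha)\in(0,1)$.

\head{Case 1. $\kappa\ge c$.} Since $p\le2$, Jensen's inequality bounds both $W$ and $[w]_\e$ by
\[
(\bE\,w(x+\e Y)^2)^{1/2}\le w+\e\sigma_\e\le C\e\sigma_\e.
\]
By the remark after \eqref{eq: kernel}, $|\nabla W|\le\frac\alpha2W/\e$ and $|\nabla[w]_\e|\le[w]_\e/\e$. The left-hand side of \eqref{eq: pointwise} is therefore at most $C\sigma_\e$.

\head{Case 2. $\kappa<c$.} Write $w(x+\e Y)=w(x)(1+s)$, so that $s\ge-1$ and $\bE s^2=\kappa^2$. Since $0<p\le2$, we have $|(1+s)^p-1-ps|\le Cs^2$ for \emph{all} $s\ge-1$. By \eqref{eq: kernel},
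\[
v=w^p\big(1+p\,\bE s+O(\kappa^2)\big),\qquad\e\nabla v=w^p\big(p\,\bE[\Lambda s]+O(\kappa^2)\big).
\]
If $c$ is small, we may expand $W=v^{1/p}$ and $\nabla W=\frac1pv^{1/p-1}\nabla v$ to get
\[
W=w\big(1+\bE s+O(\kappa^2)\big),\qquad\e\nabla W=w\big(\bE[\Lambda s]+O(\kappa^2)\big).
\]
The main terms are exactly $[w]_\e$ and $\e\nabla[w]_\e$, and $w\kappa^2/\e=\sigma_\e\kappa$.
\end{proof}

\begin{lemma}\label{lem: comm}
If $\partial_tu=\nabla\cdot(wG)$ with $G\in L^2_{t,x}$, then
\[
\partial_tv=\nabla\cdot(W[G]_\e)+f_\e,\qquad\text{where }f_\e\to0\text{ in }L^1_{t,x}.
\]
\end{lemma}

\begin{proof}
Testing the equation with the kernel shows that $v$ is absolutely continuous in time, with $\partial_tv=\nabla\cdot[wG]_\e\in L^1_tL^\infty_x$. By \eqref{eq: kernel},
\[
f_\e=\bE\Big[\frac{w(x+\e Y)-W(x)}\e\ \Lambda\cdot G(x+\e Y)\Big]-\nabla W\cdot[G]_\e .
\]
By \eqref{eq: difference quotient} and Lemma \ref{lem: power}, the two factors inside the expectation converge in $L^2$ of $(t,x,Y)$, to $Y\cdot\nabla w$ and $\Lambda\cdot G$ respectively. So $f_\e$ converges in $L^1_{t,x}$ to $\bE[(Y\cdot\nabla w)(\Lambda\cdot G)]-\nabla w\cdot G$, which is zero by \eqref{eq: kernel}.
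\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stab}]
If either solution has zero mass, the claim follows from conservation of mass, so assume that both masses are positive. Apply the two lemmata with $G=\nabla w-g$, and set $g_\e=\nabla W-[G]_\e$. Then
\[
\partial_tv=\nabla\cdot J+f_\e,\qquad J=W(\nabla W-g_\e),
\]
where $g_\e\to g$ in $L^2_{t,x}$. The same holds for the barred quantities. Put $r=\bar v/v$.

Let $S$ be a symmetric mollification of $r\mapsto|r-1|$ at scale $\delta$, shifted so that $S(1)=0$. Then
\[
|r-1|-\delta\le S(r)\le|r-1|,\qquad|S'|\le1,\qquad0\le S''\le C\delta^{-1}\one_{\{|r-1|\le\delta\}}.
\]
Also $|S-rS'|\le2$, since this function vanishes at $1$ and has derivative $-rS''$. Integrating by parts,
\begin{align*}
\frac d{dt}\int_\TT vS(r)&=\int_\TT S'(r)\,\partial_t\bar v+\big(S(r)-rS'(r)\big)\partial_tv\\
&\le-\int_\TT S''(r)\,\nabla r\cdot(\bar J-rJ)+\int_\TT\big(|\bar f_\e|+2|f_\e|\big).
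\end{align*}
Since $\bar W=r^{\alpha/2}W$, we have $\bar J-rJ=\frac\alpha2r^{\alpha-1}W^2\nabla r+WR$, where
\[
R=(r^\alpha-r)\nabla W+(r-r^{\alpha/2})g_\e+r^{\alpha/2}(g_\e-\bar g_\e).
\]
Completing the square in $W\nabla r$, we find on $\{|r-1|\le\delta\}$ that
\[
-\nabla r\cdot(\bar J-rJ)\le\frac{|R|^2}{2\alpha r^{\alpha-1}}\le C\delta^2\big(|\nabla W|^2+|g_\e|^2\big)+C|g_\e-\bar g_\e|^2 .
\]
Integrating in time and using the bounds on $S$ and $S''$,
\begin{multline*}
\|v_t-\bar v_t\|_{L^1}\le\|v_0-\bar v_0\|_{L^1}+\delta\|u_0\|_{L^1}+C\delta\big(\|\nabla W\|^2+\|g_\e\|^2\big)\\
+C\delta^{-1}\|g_\e-\bar g_\e\|^2+\|\bar f_\e\|_{L^1_{t,x}}+2\|f_\e\|_{L^1_{t,x}}.
\end{multline*}
Let $\e\to0$ to obtain the estimate. For uniqueness, take $g=\bar g$ and $u_0=\bar u_0$, and let $\delta\to0$.
\end{proof}

\section{The Shift Estimate and Compactness}\label{sec: compact}

For a configuration or a particle trajectory $\eta$, we write $w=\eta^{\alpha/2}$.

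\begin{lemma}[Shift Estimate]\label{lem: shift}
There is $C_0=C_0(\alpha)$ such that, for every nonzero $h\in N^{-1}\mathbb Z^d\cap[-\frac12,\frac12]^d$, the function
\[
V_h(\eta)=\frac1{2|h|^2}\Big(\|\tau_hw-w\|_{L^2_x}^2-C_0\sqrt\chi\,\big(1+\|w\|_{L^2_x}^2\big)\Big)
\]
satisfies $\EE_\Pi\exp\big(a_N\int_0^TV_h(\eta_t)\,dt\big)\le1$.
\end{lemma}

\begin{proof}
Fix a finitely supported $f$, and write $\mu[F]=\sum_\eta\Pi(\eta)f(\eta)^2F(\eta)$. By \ref{T: FK}, it suffices to show that $a_N\mu[V_h]\le\cE(f)$.

\head{Step 1. Moving a particle.} Decompose $h$ into $N|h_i|$ steps in each direction $i$. The triangle inequality, Cauchy--Schwarz and \eqref{eq: Dirichlet} give
\begin{equation}\label{eq: moving}
\begin{split}
\sum_x\|f_{x+h}-f_x\|^2_\Pi&\le\Big(\sum_iN|h_i|\Big(\sum_x\|f_{x+e_i/N}-f_x\|_\Pi^2\Big)^{1/2}\Big)^2\\
&\le2\chi|h|^2\cE(f).
\end{split}
\end{equation}

\head{Step 2. Comparing two sites.} Let $x\ne y$, and put
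\[
\lambda(\xi)=\Big(\frac{\xi(y)+\chi}{\xi(x)+\chi}\Big)^{\alpha/2},\qquad w^+=(\eta+\chi)^{\alpha/2}.
\]
By the inequality $2f_xf_y\le\lambda f_x^2+\lambda^{-1}f_y^2$ and then \eqref{eq: Palm},
\begin{align*}
\|f_x-f_y\|_\Pi^2&\ge\sum_\xi\Pi(\xi)\big((1-\lambda)f_x^2+(1-\lambda^{-1})f_y^2\big)(\xi)\\
&=\mu\big[w(x)^2-w(x)w^+(y)+w(y)^2-w(y)w^+(x)\big].
\end{align*}
We have $w^+-w\le C\sqrt\chi\,(1+w)$, by subadditivity if $\alpha\le2$ and by the mean value theorem if $\alpha>2$. Therefore
\[
\|f_x-f_y\|^2_\Pi\ge\mu\Big[(w(x)-w(y))^2-C\sqrt\chi\,\big(1+w(x)^2+w(y)^2\big)\Big].
\]
Take $y=x+h$, average over $x$, and compare with \eqref{eq: moving}. For a suitable $C_0$, this gives $2|h|^2\mu[V_h]\le2|h|^2\cE(f)/a_N$.
\end{proof}

The next proposition takes the place of the superexponential estimate, the integrability estimate and the energy estimate.

\begin{proposition}[Compactness]\label{prop: compact}
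For all $b,z\in(0,\infty)$ there are Borel sets $\cK_N\subset\DD$ of $X_N$-valued paths with the following properties.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item For all large $N$ and all $\xi\in X_N^b$, we have $\PP_\xi(\cK_N^{\rm c})\le e^{-za_N}$.
\item For all large $N$, the norm $\|w\|$ is bounded on $\cK_N$, uniformly in $N$.
\item If $N_k\to\infty$ and $\eta^k\in\cK_{N_k}$, then a subsequence of $(\eta^k)$ converges strongly to an element of $\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C_j=\sup_N\max_\pm\|\Gamma_N(\pm\varphi_j)\|_\infty<\infty$. For a constant $M$ to be chosen, let $\cK_N$ consist of the paths such that
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K1} $\cH(\eta_t)\le M$ for all $t\le T$;
\item\label{K2} $\int_0^TV_h(\eta_t)\,dt\le M$ for all $h$ as in Lemma \ref{lem: shift};
\item\label{K3} $|\langle\varphi_j,\eta_t-\eta_s\rangle|\le M+C_j\int_s^t\|w_r\|_{L^2_x}^2dr$ for all $j\le N$ and all $0\le s<t\le T$ with $s\in(T/N)\mathbb Z$.
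\end{enumerate}

\head{Step 1. Proof of i).} We first work with the stationary process $\PP_\Pi$. By Lemma \ref{lem: shift} and a union bound, \ref{K2} fails with probability at most $(N+1)^de^{-Ma_N}$. By \ref{T: mg} and Doob's inequality, \ref{K3} fails with probability at most $2N^2e^{-Ma_N}$.

On configurations of mass at most $b+2$, the total jump rate is at most
\[
\lambda_N=dN^2\chi^{-1}\big((b+2)N^d\big)^\alpha=e^{o(a_N)}.
\]
By stationarity, the expected number of jumps into such configurations with $\cH>M$ is at most $T\lambda_N\Pi(\cH>M)$. Since mass is conserved,
\[
\PP_\Pi\big(\eta_0\in X^b_N,\ \text{\ref{K1} fails}\big)\le(1+T\lambda_N)\,\Pi(\cH>M).
\]
By Lemma \ref{lem: static}ii), we may thus choose $M$ so that, for large $N$,
\[
\PP_\Pi(\eta_0\in X_N^b,\ \eta_\bullet\notin\cK_N)\le e^{-(z+\alpha b+1)a_N}.
\]
By Lemma \ref{lem: static}i), each $\xi\in X^b_N$ has $\Pi(\xi)\ge e^{-(\alpha b+1)a_N}$, and i) follows.

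\head{Step 2. Regularity in space.} The rest of the proof is deterministic, and constants may depend on $M$. Let $\eta\in\cK_N$, so that each $\eta_t$ has mass at most $M+2$. For any $h\in\RR^d$, the quantity $\|\tau_hw-w\|^2$ is a convex combination of its values at the $2^d$ surrounding lattice vectors, because $w$ is constant on cubes. So \ref{K2} gives
\begin{equation}\label{eq: all shifts}
\|\tau_hw-w\|^2\le2M\big(|h|+\sqrt d/N\big)^2+C_0\sqrt\chi\,(T+\|w\|^2).
\end{equation}
By homogeneity and compactness, for each $\delta>0$ there is $C_\delta$ such that
\[
|r-s|^\alpha\le\delta(r^\alpha+s^\alpha)+C_\delta(r^{\alpha/2}-s^{\alpha/2})^2\qquad\text{for all }r,s\ge0.
\]
Since $\|w\|^2=\|\eta\|^\alpha_{L^\alpha_{t,x}}$, it follows that
\begin{equation}\label{eq: eta shifts}
\|\tau_h\eta-\eta\|^\alpha_{L^\alpha_{t,x}}\le\big(2\delta+C_\delta\sqrt\chi\big)\|w\|^2+C_\delta\big(|h|^2+N^{-2}+\sqrt\chi\big).
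\end{equation}
Average over $h\in[0,1]^d$. The average of $\tau_h\eta_t$ is the mass of $\eta_t$, so Jensen's inequality gives
\[
\|w\|^2\le2^\alpha\big(2\delta+C_\delta\sqrt\chi\big)\|w\|^2+C'_\delta .
\]
The left-hand side is finite, so taking $\delta$ small and then $N$ large proves ii).

Now average \eqref{eq: eta shifts} over $h=\e Y$ instead. Letting $N\to\infty$, then $\e\to0$, then $\delta\to0$, we obtain
\begin{equation}\label{eq: replacement}
\lim_{\e\to0}\limsup_N\sup_{\eta\in\cK_N}\|\eta-[\eta]_\e\|_{L^\alpha_{t,x}}=0 .
\end{equation}

\head{Step 3. Regularity in time.} The mass bound gives $[\eta]_\e\le C_\e$ pointwise. Together with \eqref{eq: replacement}, this shows that
\[
\lim_{\delta\to0}\limsup_N\sup_{\eta\in\cK_N}\ \sup_{0\le t-s\le\delta}\int_s^t\|w_r\|^2_{L^2_x}dr=0 .
\]
Given $s\le t$, apply \ref{K3} twice, starting from the last grid point not exceeding $s$. For each $j$ we get
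\[
\lim_{\delta\to0}\limsup_N\sup_{\eta\in\cK_N}\ \sup_{|t-s|\le\delta}|\langle\varphi_j,\eta_t-\eta_s\rangle|\le2M .
\]
Every integer multiple of $\varphi_j$ also belongs to the family, so the left-hand side is zero.

\head{Step 4. Proof of iii).} By Step 3, the sequence $(\eta^k)$ is asymptotically equicontinuous for $\sd$, and by \ref{K1} it takes values in a compact set. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly in time to a continuous path $u$. Along it, $[\eta^k]_\e\to[u]_\e$ pointwise and boundedly for each $\e$. By \eqref{eq: replacement}, the subsequence is then Cauchy in $L^\alpha_{t,x}$, and its limit must be $u$. Passing to the limit in \eqref{eq: all shifts} gives
\[
\|\tau_hu^{\alpha/2}-u^{\alpha/2}\|^2\le2M|h|^2\qquad\text{for all }h\in\RR^d,
\]
so that $u\in\cR$.
\end{proof}

\section{Controlled Hydrodynamic Limit}\label{sec: hydro}

\begin{proposition}\label{prop: control}
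Let $g\in L^2_{t,x}$ and $b<\infty$, and let $\xi^N\in X_N^b$ satisfy $\sd(\xi^N,u_0)\to0$. Then \eqref{eq: Sk} has a unique solution $u$ starting at $u_0$. Moreover, there are laws $\QQ_N$ on $\DD$, equal to $\PP_{\xi^N}$ if $g=0$, such that $\dist(\eta_\bullet,u)\to0$ in $\QQ_N$-probability and
\begin{equation}\label{eq: cost}
\limsup_Na_N^{-1}H(\QQ_N|\PP_{\xi^N})\le\tfrac12\|g\|^2.
\end{equation}
\end{proposition}

\begin{proof}
\head{Step 1. The change of measure.} Choose vector fields $g^N\to g$ in $L^2_{t,x}$ which are continuous in time, constant on cubes, and bounded by $N^{1/4}$. If $g=0$, take $g^N=0$. Let $\QQ_N$ be the law of the chain started at $\xi^N$ in which the rate of the jump from $x$ to $x+l$ is multiplied by $1+\gamma_{x,l}$, where
\[
\gamma_{x,l}(t,\eta)=\frac{l\cdot g^N_t(x)}{w(x)}\,\one_{\{w(x)\ge N^{-1/2}\}}.
\]
Then $|\gamma_{x,l}|\le N^{-1/4}$, so that $\Psi(1+\gamma_{x,l})\le(\frac12+o(1))\gamma_{x,l}^2$ uniformly. The factor $w(x)^2$ in the jump rate cancels the denominator of $\gamma_{x,l}^2$, and \ref{T: Girsanov} gives
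\[
H(\QQ_N|\PP_{\xi^N})\le\big(\tfrac12+o(1)\big)\frac{N^2}{2\chi}\int_0^T\sum_{x,l}(l\cdot g^N_t(x))^2dt=\big(\tfrac12+o(1)\big)a_N\|g^N\|^2 .
\]
This proves \eqref{eq: cost}.

\head{Step 2. Typical paths.} For $\varphi\in C^\infty(\TT)$, put
\[
\Delta_N\varphi=N^2\sum_l(\varphi(\cdot+l)-\varphi),\qquad\nabla_N\varphi=\frac{N^2}2\sum_ll\,\varphi(\cdot+l).
\]
These converge uniformly to $\Delta\varphi$ and $\nabla\varphi$. By Dynkin's formula,
\begin{multline}\label{eq: Dynkin}
\cM_t(\varphi):=\langle\varphi,\eta_t-\eta_0\rangle\\
-\int_0^t\Big(\tfrac12\langle\Delta_N\varphi,\eta_s^\alpha\rangle+\big\langle\nabla_N\varphi,\ g^N_sw_s\one_{\{w_s\ge N^{-1/2}\}}\big\rangle\Big)ds
\end{multline}
is a $\QQ_N$-martingale. Its jumps are at most $\|\nabla\varphi\|_\infty/(Na_N)$, so its predictable quadratic variation at time $T$ is at most $2d\,a_N^{-1}\|\nabla\varphi\|_\infty^2\|w\|^2$.

Fix $z>\|g\|^2$, and take $\cK_N$ from Proposition \ref{prop: compact}. Let $\cG_N$ be the set of paths in $\cK_N$ which start at $\xi^N$ and satisfy
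\[
\sup_{t\le T}|\cM_t(\varphi_j)|\le a_N^{-1/4}\|\nabla\varphi_j\|_\infty\qquad\text{for all }j\le a_N^{1/4}.
\]
By Proposition \ref{prop: compact}ii), the quadratic variation is at most $Ca_N^{-1}\|\nabla\varphi_j\|^2_\infty$ on $\cK_N$. Stopping the martingale when this level is exceeded and applying Doob's inequality gives
\[
\QQ_N(\cK_N\setminus\cG_N)\le a_N^{1/4}\cdot Ca_N^{-1/2}\to0.
\]
Proposition \ref{prop: compact}i), \ref{T: entropy} and \eqref{eq: cost} bound $\QQ_N(\cK_N^{\rm c})$, and we conclude that
\begin{equation}\label{eq: good}
\limsup_N\QQ_N(\cG_N^{\rm c})\le\frac{\|g\|^2}{2z}.
\end{equation}
In particular, $\cG_N$ is nonempty for large $N$.

\head{Step 3. Identification of the limit.} Any sequence $\eta^k\in\cG_{N_k}$ with $N_k\to\infty$ has a subsequence converging strongly to some $u\in\cR$, which starts at $u_0$. Along it, $w\one_{\{w\ge N^{-1/2}\}}\to u^{\alpha/2}$ in $L^2_{t,x}$, so every term of \eqref{eq: Dynkin} converges. Hence $u$ satisfies the weak form of \eqref{eq: Sk} for each $\varphi_j$, and by density for all smooth test functions.

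A solution therefore exists, and it is unique by Theorem \ref{thm: stab}. It follows that $\sup_{\eta\in\cG_N}\dist(\eta,u)\to0$. Since $z$ in \eqref{eq: good} may be taken arbitrarily large, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hydro}]
Choose $\e_N\to0$ with $\PP(\sd(\eta^N_0,u_0)>\e_N)\to0$, and let
\[
B_N=\{\xi\in X^b_N:\sd(\xi,u_0)\le\e_N\}.
\]
Proposition \ref{prop: control} with $g=0$ applies to every sequence $\xi^N\in B_N$, and hence uniformly over these sets. By hypothesis, $\limsup_N\PP(\eta^N_0\notin B_N)\to0$ as $b\to\infty$. Conditioning on $\eta_0^N$ proves the theorem.
\end{proof}

\section{Exponential Tightness and the Upper Bound}\label{sec: UB}

In this section and the next, $\eta^N_0$ has law $\Pi^N_\rho$. By Lemma \ref{lem: static}ii) and Proposition \ref{prop: compact}, for each $z\ge0$ we can choose $b$ and $\cK_N$ such that, for large $N$,
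\begin{equation}\label{eq: good event}
\PP\big(\eta^N_0\notin X^b_N\text{ or }\eta^N_\bullet\notin\cK_N\big)\le2e^{-(z+1)a_N}.
\end{equation}

\begin{proof}[Proof of exponential tightness]
Each $\eta^N_\bullet$ takes values in the Polish space of c\`adl\`ag $X_N$-valued paths, which embeds continuously in $\DD$. There are therefore compact sets $\mathcal C_N\subset\DD$ with $\PP(\eta^N_\bullet\notin\mathcal C_N)\le e^{-za_N}$. By Proposition \ref{prop: compact}iii), every sequence in $\bigcup_N(\cK_N\cap\mathcal C_N)$ has a convergent subsequence. The closure of this union is thus compact, and by \eqref{eq: good event} its complement has probability at most $3e^{-za_N}$ for large $N$.
\end{proof}

The upper bound is proven in a sequential form, which will also give the compactness of sublevel sets.

\begin{lemma}\label{lem: select}
Let $N_k\to\infty$, and let $A_k\subset\DD$ be Borel sets such that
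\[
\liminf_ka_{N_k}^{-1}\log\PP(\eta_\bullet^{N_k}\in A_k)\ge-z>-\infty.
\]
Then, along a subsequence, there are paths $\eta^k\in A_k$ which converge in $\DD$ to some $u$ with $\cI_\rho(u)\le z$.
\end{lemma}

\begin{proof}
\head{Step 1. Selection of paths.} Take $b$ and $\cK_N$ as in \eqref{eq: good event}. For smooth $\varphi$ on $[0,T]\times\TT$, \ref{T: mg} and Lemma \ref{lem: static}i) give
\[
\EE\Big[\one_{\{\eta^N_0\in X_N^b\}}e^{a_N(\alpha\cH_\rho(\eta^N_0)+\Xi^N_T(\varphi))}\Big]=\sum_{\xi\in X_N^b}\Pi^N_\rho(\xi)e^{a_N\alpha\cH_\rho(\xi)}\le e^{o(a_N)}.
\]
Let $(\psi_j)$ be a sequence of smooth functions which is dense in $C^2([0,T]\times\TT)$, and fix $n$. By Markov's inequality and \eqref{eq: good event}, the paths in $\cK_N$ which satisfy
\begin{equation}\label{eq: constraints}
\alpha\cH_\rho(\eta_0)+\Xi^N_T(\psi_j)\le z+1/n\qquad\text{for all }j\le n
\end{equation}
form a set whose complement has probability at most $e^{-(z+1/n-o(1))a_N}$. For $N=N_k$ and $k$ large, this set must therefore meet $A_k$.

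Choose such indices $k_1<k_2<\cdots$ for $n=1,2,\dots$, and one path from each intersection. By Proposition \ref{prop: compact}iii), a subsequence of these paths converges strongly to some $u\in\cR$.

\head{Step 2. The cost of the limit.} Put $w=u^{\alpha/2}$. Strong convergence and the lower semicontinuity of $\cH_\rho$ allow us to pass to the limit in \eqref{eq: constraints}. With $L_u$ as in \eqref{eq: weak form}, we obtain
\[
L_u(\varphi)-\tfrac12\|w\nabla\varphi\|^2\le z':=z-\alpha\cH_\rho(u_0)
\]
for each $\varphi=\psi_j$, and by density for all smooth $\varphi$. Optimising over multiples of $\varphi$ shows that $z'\ge0$ and $|L_u(\varphi)|\le\sqrt{2z'}\,\|w\nabla\varphi\|$. The Riesz representation theorem now provides $g\in L^2_{t,x}$ which satisfies \eqref{eq: weak form}, with $\frac12\|g\|^2\le z'$. Hence $\cI_\rho(u)\le z$.
\end{proof}

\begin{proof}[Proof of \eqref{eq: UB}]
Suppose that the left-hand side equals $-z>-\infty$. Apply Lemma \ref{lem: select} with $A_k=\mathcal F$, along a sequence attaining the limit superior. The resulting path $u$ lies in the closed set $\mathcal F$, so $\inf_{\mathcal F}\cI_\rho\le z$.
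\end{proof}

\section{The Lower Bound and Compactness of Sublevel Sets}\label{sec: LB}

\begin{proof}[Proof of \eqref{eq: LB}]
Let $u\in\cU$ have $\cI_\rho(u)<\infty$, and let $g$ be any control for $u$. Define $\xi^N$ by averaging $u_0$ over each cube and rounding down to a multiple of $\chi$, so that $\xi^N\to u_0$ in $L^1$.

Averaging does not increase $\cH$, by Jensen's inequality. Rounding down increases it by at most $o(1)$, because $\Psi$ is increasing on $[1,\infty)$ and uniformly continuous on $[0,2]$. Hence $\cH(\xi^N)\le\cH(u_0)+o(1)$, and \eqref{eq: entropy facts} and Lemma \ref{lem: static}i) give
\[
\liminf_Na_N^{-1}\log\Pi^N_\rho(\xi^N)\ge-\alpha\cH_\rho(u_0).
\]
Let $\QQ_N$ be given by Proposition \ref{prop: control}. By uniqueness, the limit in that proposition is our path $u$, so $\QQ_N(\cU)\to1$. By \ref{T: entropy} and \eqref{eq: cost},
\[
\liminf_Na_N^{-1}\log\PP_{\xi^N}(\cU)\ge-\tfrac12\|g\|^2 .
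\]
Finally, $\PP(\eta^N_\bullet\in\cU)\ge\Pi^N_\rho(\xi^N)\,\PP_{\xi^N}(\cU)$. Optimising over $g$ and $u$ proves \eqref{eq: LB}.
\end{proof}

\begin{proof}[Proof that the sublevel sets are compact]
Let $(u^k)$ be a sequence with $\cI_\rho(u^k)\le z$, and let $A_k$ be the open ball of radius $1/k$ around $u^k$, in a metric for $\DD$. By \eqref{eq: LB}, there are $N_k\to\infty$ with
\[
a_{N_k}^{-1}\log\PP(\eta^{N_k}_\bullet\in A_k)\ge-z-1/k.
\]
Lemma \ref{lem: select} gives, along a subsequence, points of $A_k$ which converge to some $u$ with $\cI_\rho(u)\le z$. The centres $u^k$ have the same limit. Thus $\{\cI_\rho\le z\}$ is compact, and Theorem \ref{thm: LDP} is proven.
\end{proof}

\begin{remark}
By \ref{K1}, the paths in $\cK_N$ and their limits take values in a set $\{\cH\le M\}$, on which $\sd$ induces the weak topology $\sigma(L^1,L^\infty)$. Theorems \ref{thm: hydro} and \ref{thm: LDP} therefore also hold when $\DD$ is built on that topology. For Theorem \ref{thm: LDP}, this is the inverse contraction principle \cite[Corollary 4.2.6]{DZ}.
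\end{remark}

\section{The Chain Rule and the Gradient Flow}\label{sec: GF}

\begin{proof}[Proof of Theorem \ref{thm: GF}]
\head{Step 1. The chain rule.} We claim that if $\partial_tu=\nabla\cdot(wG)$ with $G\in L^2_{t,x}$ and $\cH(u_0)<\infty$, then for all $t$,
\begin{equation}\label{eq: chain}
\cH(u_t)-\cH(u_0)=-\frac2\alpha\int_0^t\!\!\int_\TT\nabla w\cdot G .
\end{equation}
We may assume that the mass is positive. Let $\beta$ be smooth, with $\beta''$ compactly supported in $(0,\infty)$, so that $\beta'$ is bounded. By Lemma \ref{lem: comm} and the identity $W\nabla v=\frac2\alpha v\nabla W$,
\[
\int_\TT\big(\beta(v_t)-\beta(v_0)\big)=-\frac2\alpha\int_0^t\!\!\int_\TT v\beta''(v)\,\nabla W\cdot[G]_\e+\int_0^t\!\!\int_\TT\beta'(v)f_\e .
\]
Letting $\e\to0$ and using Lemma \ref{lem: power},
\[
\int_\TT\big(\beta(u_t)-\beta(u_0)\big)=-\frac2\alpha\int_0^t\!\!\int_\TT u\beta''(u)\,\nabla w\cdot G .
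\]
Now take $\beta_n$ with $\beta_n(1)=\beta_n'(1)=0$ and $0\le s\beta_n''(s)\uparrow1$ for $s>0$, so that $\beta_n\uparrow\Psi$. Monotone convergence on the left and dominated convergence on the right give \eqref{eq: chain}, since $\nabla w=0$ almost everywhere on $\{u=0\}$. As $\rho$ is constant and mass is conserved, $\cH$ may be replaced by $\cH_\rho$ in \eqref{eq: chain}.

\head{Step 2. The identity.} If $u\notin\cR$, both sides of \eqref{eq: EDI} are infinite. If $u\in\cR$, the map $\theta\mapsto g=\nabla w+\theta/2$ is a bijection from the fields admissible in \eqref{eq: CE} onto the controls for $u$. If there are none, both sides are again infinite. Otherwise, \eqref{eq: chain} with $G=-\theta/2$ gives
\[
\|g\|^2=\alpha\cH_\rho(u_T)-\alpha\cH_\rho(u_0)+\|\nabla w\|^2+\tfrac14\|\theta\|^2,
\]
and taking the infimum proves \eqref{eq: EDI}.

\head{Step 3. The remaining assertions.} Let $\cJ(u)<\infty$, and let $\cT$ be the closure in $L^2_{t,x}$ of $\{w\nabla\varphi:\varphi\in C^\infty([0,T]\times\TT)\}$. By \eqref{eq: weak form}, the controls for $u$ form a coset of $\cT^\perp$. There is therefore an optimal control, and it lies in $\cT$. In particular, $\cJ(u)=0$ exactly when $u$ solves \eqref{eq: PME}.

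Adding an element of $\cT^\perp$ to $G$ does not change the equation, so by \eqref{eq: chain} it does not change $\int_0^T\!\int_\TT\nabla w\cdot G$. Hence $\nabla w\in\cT^{\perp\perp}=\cT$. The statements at fixed times follow because a sequence converging in $L^2_{t,x}$ has a subsequence converging in $L^2(\TT)$ for almost every $t$. The entropy balance for \eqref{eq: PME} is \eqref{eq: chain} with $G=\nabla w$.
\end{proof}

\end{document}
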